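# Inverse scattering, global existence and wave breaking for the (3+1)-dimensional modified KdV-HD hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hao and Lou deformed the modified KdV hierarchy into a hierarchy in three space dimensions. They gave its Lax pairs and one travelling kink. Can its initial value problem be solved? We solve it for every flow and every Schwartz datum in terms of Fredholm determinants, and determine the lifespan exactly. Solutions are global when the datum or the deformation is small. On the other hand, every nontrivial deformation has compactly supported data of arbitrarily small amplitude which break in finite time. The main tool is a nonlinear version of the Stein–Wainger bound for oscillatory integrals. We also construct globally smooth multi-soliton solutions on a kink.

## 1 Introduction

A Lax pair is valuable above all because it may solve the initial value problem. In one space dimension this is achieved by the inverse scattering method [1,2]. In three space dimensions such results are rare.

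Lou, Hao and Jia [3] proposed an algorithm which uses conservation laws to raise the dimension of an integrable equation. Hao and Lou [4] applied it to the modified KdV hierarchy and obtained the (3+1)-dimensional modified KdV-HD (Harry Dym) hierarchy with its Lax pairs. They found one kink, and left further solutions as an open problem. Casati and Zhang [5] proved that the algorithm always preserves Lax pairs and commuting flows. They interpreted it as an implicit change of coordinates, and observed that the Hamiltonian structure and conserved quantities do not carry over. The algorithm has since been extended to (2+1)-dimensional equations [6]. The exact solutions reported in these works are travelling waves. To our knowledge, the initial value problem has not been treated.

Our objective is to solve this problem and to describe the solutions in the large. We make the change of coordinates global by following characteristics, as is customary for the Camassa–Holm equation [7]. The real difficulty is to decide whether these coordinates remain invertible for all time. This requires bounds on derivatives of $\int_{-\infty}^x v$ and $\int_{-\infty}^x v^2$ with respect to the data, where $v$ solves a modified KdV flow. The bounds must be uniform in $x$ and $t$.

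Section 2 recalls the hierarchy and the scattering transform. Section 3 gives the solution formula and the lifespan (Theorem 1). Section 4 proves the uniform estimates (Theorem 2). Section 5 deduces global existence (Theorem 3) and wave breaking (Theorems 4 and 5). Section 6 constructs the multi-soliton solutions, and the last section contains some remarks.

## 2 Preliminaries

**The deformed hierarchy.** Fix $n\ge1$, $d=2n+1$ and real numbers $a,b$. The $n$th modified KdV flow is

$$v_t=K[v]=(-1)^{n+1}\Phi^nv_x,\qquad \Phi=\partial_x^2-4\partial_xv\partial_x^{-1}v. \tag{1}$$

The sign only orients time. There are differential polynomials $J,G$ without constant terms such that $K=J_x$ and $2vK=G_x$. For $n=1$,

$$J=v_{xx}-2v^3,\qquad G=2vv_{xx}-v_x^2-3v^4 .$$

The $n$th modified KdV-HD equation of [4] is

$$\hat Tu=\bar K,\qquad \hat L=\partial_x+au\partial_y+bu^2\partial_z,\qquad \hat T=\partial_t+a\bar J\partial_y+b\bar G\partial_z, \tag{2}$$

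where the bar replaces $\partial_x^jv$ by $\hat L^ju$. Except in Section 6, a *solution* on a time interval $I$ is a real element of $C^\infty(I;\mathcal S(\mathbb R^3))$.

**Hankel operators.** For $\phi\in\mathcal S(\mathbb R)$ put $\check\phi(s)=\frac1{2\pi}\int\phi(k)e^{iks}dk$. Let $H(\phi)$ be the operator on $L^2(0,\infty)$ with kernel $\check\phi(-s-s')$. Its norm is at most $\|\phi\|_\infty$. Its trace norm is bounded by a Schwartz seminorm of $\check\phi$ on the half-line $s\le2$.

Let $\beta(\phi_1,\dots,\phi_N)$ be the value at $(0,0)$ of the kernel of $H(\phi_1)\cdots H(\phi_N)$, and write $\beta_N(\phi)=\beta(\phi,\dots,\phi)$. Let $Rg(k)=g(-k)$, and let $P$ be the projection which multiplies $\check g$ by $1_{s>0}$. In Fourier variables $H(\phi)$ is $g\mapsto PR(\phi g)$, so

$$2\pi\beta(\phi_1,\dots,\phi_N)=\int\phi_1\,PR\,\phi_2\,PR\cdots PR\,\phi_N\,dk, \tag{3}$$

where each operator acts on everything to its right. Hence $|\beta(\phi)|\le\|\phi\|_1$, and for $N\ge2$

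$$|\beta(\phi_1,\dots,\phi_N)|\le\|\phi_1\|_2\|\phi_N\|_2\prod_{1<j<N}\|\phi_j\|_\infty. \tag{4}$$

For $\|\phi\|_\infty<1$ and $H=H(\phi)$, define

$$\mathcal W(\phi)=\sum_{N\ \rm odd}\frac2N\operatorname{tr}H^N=\log\frac{\det(1+H)}{\det(1-H)},\qquad \mathcal E(\phi)=\sum_{N\ \rm even}\beta_N(\phi).$$

**Lemma 1.** *Let $N$ be odd, $\phi_1=\dots=\phi_{N-1}=\phi$ and $\phi_N=g$. With indices modulo $N$,*

$$2\operatorname{tr}\big[H(\phi)^{N-1}H(ikg)\big]=\sum_{j=1}^N(-1)^{j-1}\beta(\phi_j,\dots,\phi_{j+N-1}).$$

*Proof.* The trace of $H(\phi_1)\cdots H(\phi_N)$ is the integral of $\prod_j\check\phi_j(-s_j-s_{j+1})$ over $(0,\infty)^N$. Let $\tau_j$ be this trace with $\phi_j$ replaced by $ik\phi_j$. Integrating the $s_j$-derivative of the product gives $\tau_{j-1}+\tau_j=\beta(\phi_j,\dots,\phi_{j+N-1})$. Since $N$ is odd, the alternating sum of the left sides is $2\tau_N$. ∎

**The scattering transform.** For real $v\in\mathcal S(\mathbb R)$, solve

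$$\mu_1'=ve^{ikx}\mu_2,\qquad \mu_2'=ve^{-ikx}\mu_1,\qquad (\mu_1,\mu_2)(-\infty)=(1,0).$$

Put $(A,B)=(\mu_1,\mu_2)(+\infty)$ and $r=\mathcal R(v)=B/\overline A$. Then $|A|^2=1+|B|^2$ and $|r|\le\tanh\|v\|_1$. Moreover $r(0)=\tanh\int v$, and $D\mathcal R(0)v=\hat v=\int ve^{-ikx}dx$.

We use the following classical facts about the defocusing Zakharov–Shabat problem [1,2,8].

1. $\mathcal R$ is a bijection onto $\{r\in\mathcal S: r(-k)=\overline{r(k)},\ |r|<1\}$.
2. A smooth curve $v(t)$ in $\mathcal S$ solves (1) exactly when $\mathcal R(v(t))=\mathcal R(v(0))e^{-itk^d}$.
3. The Marchenko equation, solved by its Neumann series, gives

$$v(x)=\sum_{N\ \rm odd}\beta_N(re^{ikx}),\qquad \int_{-\infty}^xv^2=\mathcal E(re^{ikx}). \tag{5}$$

Lemma 1 with $g=\phi$ turns the first formula into the determinant formula (cf. [9])

$$\int_{-\infty}^xv=\mathcal W(re^{ikx}). \tag{6}$$

Both $\mathcal R$ and $\mathcal R^{-1}$ are smooth in the Schwartz topology. We recall the reasons.

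For $\mathcal R$, the $N$th term of the Volterra series of $B$ is $O(C^N/N!)$ in each Schwartz seminorm. The same holds for each $k$-derivative of $A$ in the supremum norm, and $|A|\ge1$.

For $\mathcal R^{-1}$, differentiate (5) termwise. The end factors of each term decay rapidly as $x\to-\infty$, which gives smoothness into $\mathcal S((-\infty,1])$. For the other half-line use $v(-x)$. Its reflection coefficient is $\overline rA/\overline A$, where $A$ is the outer function of modulus $(1-|r|^2)^{-1/2}$ and depends smoothly on $r$.

Both maps fix $0$. By the chain rule, they therefore preserve smooth dependence on parameters and Schwartz decay in parameters.

## 3 The initial value problem of the modified KdV-HD hierarchy

We label the characteristics of $\hat L$ by $\alpha=(\eta,\zeta)\in\mathbb R^2$. For $v(x,\alpha)\in\mathcal S(\mathbb R^3)$ put

$$X(x,\alpha)=\alpha+\int_{-\infty}^x(av,bv^2)\,dx',\qquad \Delta=\det\partial_\alpha X. \tag{7}$$

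**Lemma 2.** *The relation $u(x,X(x,\alpha))=v(x,\alpha)$ is a bijection between all real $u\in\mathcal S(\mathbb R^3)$ and those real $v\in\mathcal S(\mathbb R^3)$ with $\inf\Delta>0$. It preserves smooth dependence on $t$, and*

$$\Delta(x,\alpha)=\exp\int_{-\infty}^x(au_y+2buu_z)\big(x',X(x',\alpha)\big)\,dx'. \tag{8}$$

*Proof.* Given $u$, the relation and (7) say that

$$X_x=(au,bu^2)(x,X),\qquad X(-\infty)=\alpha. \tag{9}$$

The supremum over $(y,z)$ of each derivative of $u$ is integrable in $x$. Hence (9) has a unique solution, and Gronwall's inequality bounds $X-\alpha$ and all its derivatives. Liouville's formula gives (8), so $\inf\Delta>0$.

If instead $v$ is given, the same bounds on $X-\alpha$ follow directly from (7).

In either case $X(x,\cdot)$ is a proper local diffeomorphism of $\mathbb R^2$, hence a diffeomorphism. The map $(x,\alpha)\mapsto(x,X)$ and its inverse differ from the identity by functions which are bounded together with all their derivatives. Composition with such maps preserves $\mathcal S(\mathbb R^3)$. The same bounds hold for $t$-derivatives, locally uniformly in $t$. ∎

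**Lemma 3.** *Under this bijection, $u$ solves (2) if and only if $v(\cdot,t,\alpha)$ solves (1) for every $\alpha$.*

*Proof.* Write $\Psi^\circ=\Psi(x,X,t)$ for any function $\Psi$. Then $\partial_x\Psi^\circ=(\hat L\Psi)^\circ$, so $\bar K^\circ=K[v]$, and likewise for $J$ and $G$. Put $D=X_t-(aJ[v],bG[v])$. The chain rule gives

$$v_t-K[v]=(\hat Tu-\bar K)^\circ+D\cdot(\nabla_{y,z}u)^\circ, \tag{10}$$

while (7) gives

$$D_x=(v_t-K[v])\,(a,2bv),\qquad D(-\infty)=0.$$

If $v$ solves (1), then $D=0$, and (10) yields (2). If $u$ solves (2), then $D$ solves a homogeneous linear equation in $x$ with integrable coefficients. Again $D=0$, and (10) yields (1). ∎

**Theorem 1.** *Let $u_0\in\mathcal S(\mathbb R^3)$ be real, let $v_0$ correspond to it by Lemma 2, and put*

$$r(k;\alpha)=\mathcal R(v_0(\cdot,\alpha)),\qquad \phi=r(k;\alpha)\,e^{i(kx-tk^d)}.$$

*Define*

$$u=\partial_x\mathcal W(\phi),\qquad y=\eta+a\mathcal W(\phi),\qquad z=\zeta+b\,\mathcal E(\phi), \tag{11}$$

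*with $\partial_x$ taken at fixed $\alpha$. Let $(T_-,T_+)$ be the largest interval containing $0$ on which $\Delta=\partial(y,z)/\partial(\eta,\zeta)$ is positive for all $(x,\alpha)$.*

*Then (11) is a solution of (2) on $(T_-,T_+)$ with datum $u_0$. Every solution with this datum is a restriction of it.*

*If $T_+<\infty$, then every $\hat L^ju$, $j\ge0$, stays bounded as $t\uparrow T_+$, while*

$$\inf_{\mathbb R^3}\,(au_y+2buu_z)\longrightarrow-\infty. \tag{12}$$

*Proof.* By Section 2, $v=\mathcal R^{-1}(re^{-itk^d})$ belongs to $C^\infty(\mathbb R;\mathcal S(\mathbb R^3))$ and is the unique solution of (1) with datum $v_0$. By (5) and (6), the right sides of (11) are $v$ and $X$.

The function $\Delta$ extends continuously to $x=\pm\infty$ and $\alpha=\infty$. It equals $1$ at $x=-\infty$ and at $\alpha=\infty$. At $x=+\infty$ it is independent of $t$, because $\int v$ and $\int v^2$ are conserved, and so it is positive there. Thus $\inf_{x,\alpha}\Delta$ is continuous in $t$ and positive at $t=0$. It can reach $0$ only at a finite point $(x,\alpha)$. Lemmas 2 and 3 now give existence, uniqueness and maximality.

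Suppose $T_+<\infty$. The functions $(\hat L^ju)^\circ=\partial_x^jv$ are bounded on $[0,T_+]$. Choose a point with $\Delta(x_*,T_+,\alpha_*)=0$. Choose $x_1<x_*$ with $\Delta(x_1,t,\alpha_*)\ge\frac12$ for $0\le t\le T_+$. By (8), the integral of $(au_y+2buu_z)^\circ$ over $[x_1,x_*]$ at $\alpha_*$ tends to $-\infty$. This proves (12). ∎

Equation (2) is invariant under $(x,y,z,t)\mapsto-(x,y,z,t)$, so statements about $T_+$ have counterparts for $T_-$.

## 4 Uniform estimates of the deformation map

Let $\Theta$ be the space of odd real polynomials of degree at most $d$. Let $\|\theta\|$ be the sum of the absolute values of the coefficients, and put $\Omega_\theta=\{k:\theta'(k)>0\}$.

The linear part of $\mathcal W(re^{i\theta})$ is

$$\frac{r(0)}2+\frac1{2\pi i}\,{\rm p.v.}\!\int re^{i\theta}\frac{dk}k .$$

It is bounded on $\Theta$ by the inequality of Stein and Wainger [10]. We need such a bound for the whole series. The trace norm of $H(re^{i\theta})$ is unbounded on $\Theta$ for $r\ne0$, so cancellation is essential.

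**Theorem 2.** *Let $\mathcal B$ be a bounded set of complex Schwartz functions with $\sup_{r\in\mathcal B}\|r\|_\infty<1$. Then $\mathcal W(re^{i\theta})$ and $\mathcal E(re^{i\theta})$ are bounded on $\mathcal B\times\Theta$. As $\|\theta\|\to\infty$, uniformly on $\mathcal B$,*

$$\mathcal W(re^{i\theta})=\Gamma(r(0),\theta)+o(1), \tag{13}$$

$$\mathcal E(re^{i\theta})=-\frac1{2\pi}\int_{\Omega_\theta}\log\big(1-r(k)r(-k)\big)\,dk+o(1). \tag{14}$$

*Here $\Gamma(\gamma,\theta)$ does not depend on $\mathcal B$. It is continuous for $|\gamma|<1$ and $\theta\ne0$, holomorphic in $\gamma$, and invariant under the dilations $\theta\mapsto\theta_\kappa=\theta(\kappa\,\cdot)$, $\kappa>0$.*

*The bounds and asymptotics also hold after one differentiation in $r$, uniformly for directions in a bounded subset of $\mathcal S$.*

The proof uses two lemmas. The first is a real-variable stationary phase estimate of the kind used by Varzugin and Do [11]. Put $Q_\theta=e^{i\theta}Pe^{-i\theta}$ and $\nu=1/(8d+16)$.

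**Lemma 4.** *For fixed $\omega\in C_c^\infty(\mathbb R)$ and $\lambda=\|\theta\|\ge1$,*

$$\|(Q_\theta-1_{\Omega_\theta})(\omega g)\|_2+\Big|\int e^{i\theta}\omega g\,dk\Big|\le C\lambda^{-\nu}\|g\|_{H^{1/4}}.$$

*Proof.* The left side is at most $C\|g\|_2$. By interpolation it suffices to bound it by $C\lambda^{-4\nu}\|g\|_{H^1}$. Let $\|g\|_{H^1}=1$, $h=\omega g$ and $\delta=\lambda^{-1/(d+2)}$, so that $\delta^{1/2}=\lambda^{-4\nu}$.

Take a cutoff $0\le\psi\le1$ with $|\psi'|\le1/\delta$. Let it vanish within distance $\delta$ of the complex zeros of $\theta'$ and equal $1$ beyond distance $2\delta$. Since $h$ is bounded, $(1-\psi)h$ contributes $O(\delta^{1/2})$.

Fix an interval containing $\operatorname{supp}\omega$. On it, $\max|\theta'|\ge c\lambda$. Factoring $\theta'$ then shows that, on the support of $\psi h$,

$$|\theta'|\ge c\lambda\delta^{d-1},\qquad |\theta''|\le d\,|\theta'|/\delta .$$

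Split $\psi h=h_++h_-$ according to the sign of $\theta'$. Both parts lie in $H^1$. For $\mp s\ge0$ we have $|s-\theta'|=|s|+|\theta'|$ on the support of $h_\pm$. One integration by parts gives

$$\Big|\int e^{i(ks-\theta)}h_\pm\,dk\Big|\le\frac C{\delta\,(|s|+c\lambda\delta^{d-1})},\qquad\mp s\ge0. \tag{15}$$

By Plancherel's theorem, $P(e^{-i\theta}h_-)$ and $(1-P)(e^{-i\theta}h_+)$ have $L^2$ norm at most $C\lambda^{-1/2}\delta^{-(d+1)/2}=C\delta^{1/2}$. This bounds the first term. For the second, apply (15) to $-\theta$ at $s=0$, where the right side is $C\delta^2$. ∎

**Lemma 5.** (i) *Let $N$ be odd, and let $r_1,\dots,r_N$ be taken from a fixed finite subset of $C_c^\infty$. For $\|\theta\|\ge1$,*

$$|\beta(r_1e^{i\theta},\dots,r_Ne^{i\theta})|\le C^N\|\theta\|^{-\nu}.$$

(ii) *For fixed odd $N$, the same quantity tends to $0$ as $\|\theta\|\to\infty$, uniformly for $r_j$ in a bounded subset of $\mathcal S$.*

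(iii) *With the same uniformity,*

$$\beta_{2j}(re^{i\theta})=\frac1{2\pi j}\int_{\Omega_\theta}\big(r(k)r(-k)\big)^jdk+o(1).$$

*Proof.* Since $\theta$ is odd, $e^{i\theta}PRe^{i\theta}=Q_\theta R$. For odd $N$, (3) becomes

$$2\pi\beta=\int e^{i\theta}r_1\,PR\,(r_2Q_\theta Rr_3)\,PR\cdots PR\,(r_{N-1}Q_\theta Rr_N)\,dk,$$

with each operator again acting on everything to its right.

The operators $P$, $R$ and multiplication by $r_j$ are bounded on $H^{1/4}$. Multiplication by the indicator of an interval is bounded on $H^{1/4}$, uniformly in the interval [12]. The same is therefore true of $1_{\Omega_\theta}$, since $\Omega_\theta$ is a union of at most $d$ intervals.

Replace the factors $Q_\theta$ by $1_{\Omega_\theta}$ one at a time, starting from the right. At each step, the function acted on has support in a fixed interval and $H^{1/4}$ norm at most $C^N$. Everything to its left is a functional on $L^2$ of norm at most $C^N$. By Lemma 4, each replacement costs at most $C^N\|\theta\|^{-\nu}$. The remaining integral is bounded by the second term of Lemma 4. This proves (i).

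A bounded subset of $\mathcal S$ can be approximated arbitrarily well in $L^1\cap L^\infty$ by a finite subset of $C_c^\infty$. Since (4) does not involve $\theta$, (ii) follows. For the same reason, in (iii) we may take a fixed $r\in C_c^\infty$.

For even $N=2j$, all the exponentials pair off. Make the same replacements and use $RPR=1-P$. With $w=1_{\Omega_\theta}r(k)r(-k)$, we get

$$2\pi\beta_{2j}=\int w(1-P)w\cdots(1-P)w\,dk+o(1),$$

with $j$ factors $w$.

It remains to show that this integral equals $\frac1j\int w^j$. By bounded approximation we may assume $w\in C_c^\infty$. Then $\int w^j$ is $2\pi$ times the integral of $\check w(s_1)\cdots\check w(s_j)$ over the hyperplane $s_1+\dots+s_j=0$. The projections restrict the domain to the points whose proper partial sums are all negative. For almost every point, exactly one cyclic shift has this property, namely the one starting after the largest partial sum. This is Spitzer's cyclic argument [13], and it gives the factor $1/j$. ∎

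*Proof of Theorem 2.* Choose $\rho\in[\frac12,1)$ with $\|r\|_\infty\le\rho$ on $\mathcal B$. By (4), $|\beta_N(re^{i\theta})|\le C\rho^N$. The assertions about $\mathcal E$ follow from Lemma 5(iii) by dominated convergence.

*Step 1: a model symbol.* Fix $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $0$. For odd $N$ put

$$S_N(\theta)=\tfrac2N\operatorname{tr}H(\chi e^{i\theta})^N.$$

Dilating a symbol gives a unitarily equivalent Hankel operator. Hence $S_N(\theta_\kappa)=\frac2N\operatorname{tr}H(\chi(\cdot/\kappa)e^{i\theta})^N$. Differentiating in $\kappa$ and dilating back, we obtain

$$\kappa\partial_\kappa S_N(\theta_\kappa)=2\operatorname{tr}\big[H(\chi e^{i\theta_\kappa})^{N-1}H(-k\chi'e^{i\theta_\kappa})\big].$$

Apply Lemma 1 with $g=i\chi'e^{i\theta_\kappa}$, and estimate each term by both (4) and Lemma 5(i). For $\|\theta\|\ge1$ and $\kappa\ge1$ we have $\|\theta_\kappa\|\ge\kappa\|\theta\|$, so

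$$|\kappa\partial_\kappa S_N(\theta_\kappa)|\le CN\min\big\{1,\ C^N(\kappa\|\theta\|)^{-\nu}\big\}. \tag{16}$$

If $\|\theta\|\le1$, the trace norm of $H(\chi e^{i\theta})$ is bounded, and so $|S_N(\theta)|\le C$. Every other phase has the form $\theta_\kappa$ with $\|\theta\|=1$ and $\kappa>1$. Also

$$\int_1^\infty\min\{1,C^N\kappa^{-\nu}\}\,\frac{d\kappa}\kappa=O(N).$$

Integrating (16) therefore gives

$$|S_N(\theta)|\le CN^2\qquad\text{for all }\theta\in\Theta. \tag{17}$$

By (16) again, $S_N^\infty(\theta)=\lim_{\kappa\to\infty}S_N(\theta_\kappa)$ exists locally uniformly for $\theta\neq0$. It is continuous and dilation invariant, and $S_N(\theta)-S_N^\infty(\theta)\to0$ as $\|\theta\|\to\infty$. Define

$$\Gamma(\gamma,\theta)=\sum_{N\ \rm odd}\gamma^NS_N^\infty(\theta).$$

By (17), $\Gamma$ has the stated properties. Also $\mathcal W(\gamma\chi e^{i\theta})=\sum\gamma^NS_N(\theta)$ is bounded and equals $\Gamma(\gamma,\theta)+o(1)$, uniformly for $|\gamma|\le\rho$.

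*Step 2: a general symbol.* For $r\in\mathcal B$ put $\gamma=r(0)$ and write $r-\gamma\chi=ikg$. Then $g$ ranges over a bounded subset of $\mathcal S$. The functions $r_\mu=(1-\mu)\gamma\chi+\mu r$, $0\le\mu\le1$, satisfy $\|r_\mu\|_\infty\le\rho$, and

$$\mathcal W(re^{i\theta})-\mathcal W(\gamma\chi e^{i\theta})=\sum_{N\ \rm odd}\int_0^12\operatorname{tr}\big[H(r_\mu e^{i\theta})^{N-1}H(ikge^{i\theta})\big]\,d\mu .$$

By Lemma 1 and (4), the $N$th term is $O(N\rho^N)$. By Lemma 5(ii), it tends to $0$. This proves boundedness and (13).

*Step 3: derivatives.* Let the direction $\dot r$ range over a bounded set. Apply what has been proved to $r+\mu\dot r$, with $\mu$ in a small complex disc. All the functions involved are holomorphic in $\mu$, so Cauchy's formula gives the last assertion. ∎

## 5 Global solutions and wave breaking

**Theorem 3.** *For each $n$ and each bounded set $\mathcal U$ of real functions in $\mathcal S(\mathbb R^3)$, there is $c_0>0$ with the following property. If $U\in\mathcal U$, $0<\epsilon\le1$ and*

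$$\epsilon|a|+\epsilon^2|b|\le c_0,$$

*then the solution of (2) with datum $\epsilon U$ exists for all $t\in\mathbb R$. Moreover $\frac12\le\Delta\le2$, and $\|u(t)\|_\infty\to0$ as $|t|\to\infty$.*

This covers small data for arbitrary $a,b$. With $\epsilon=1$, it also covers arbitrarily large data for small $a,b$.

*Proof.* Take $c_0\le1$. Equation (9) reads $X_x=(\epsilon aU,\epsilon^2bU^2)$. By the estimates in the proof of Lemma 2, $v_0/\epsilon$ lies in a bounded subset of $\mathcal S(\mathbb R^3)$ depending only on $\mathcal U$.

Bounded subsets of $\mathcal S$ are relatively compact, and $\mathcal R$ is smooth with $\mathcal R(0)=0$. So $r/\epsilon$ and $\partial_\alpha r/\epsilon$ are bounded in $\mathcal S(\mathbb R)$, uniformly in $\alpha$. Also $|r|\le\tanh\|v_0(\cdot,\alpha)\|_1\le\rho<1$.

Theorem 2 with $\theta=kx-tk^d$ gives $|\partial_\alpha\mathcal W(\phi)|\le C\epsilon$ for all $x,t,\alpha$. Estimate (4) gives $|\partial_\alpha\mathcal E(\phi)|\le C\epsilon^2$, since both end factors are $O(\epsilon)$. Thus $\partial_\alpha X$ differs from the identity by at most $Cc_0$. For small $c_0$ we get $\frac12\le\Delta\le2$, and Theorem 1 gives global existence.

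Finally, $\|\theta\|\ge|t|$. The decay follows from (4), (5) and Lemma 5(ii). ∎

For arbitrary data, Theorem 2 determines the large time limit of $\Delta$ from the constants of motion

$$m(\alpha)=\int v_0\,dx,\qquad E_\ell(\alpha)=-\frac1{2\pi}\int_{-\ell}^{\ell}\log\big(1-|r(k;\alpha)|^2\big)\,dk .$$

Let $\mathrm{Ai}_d(x)=\frac1{2\pi}\int e^{i(kx-k^d)}dk$, and let $H_\sigma$ be the operator on $L^2(0,\infty)$ with kernel $\mathrm{Ai}_d(\sigma-s-s')$. Put

$$\Pi(\sigma,m)=\log\frac{\det(1+\tanh m\,H_\sigma)}{\det(1-\tanh m\,H_\sigma)}.$$

Determinants of this type represent solutions of the Painlevé II hierarchy [14]. Those solutions are known to describe $v$ itself for $x=O(t^{1/d})$ [15,16]. Define

$$\Delta_1(\sigma,\alpha)=1+a\,m_\eta\,\Pi_m(\sigma,m),\qquad \Delta_2(\ell,\alpha)=\frac{\partial(\eta+am,\ \zeta+bE_\ell)}{\partial(\eta,\zeta)},$$

$$\Delta_\infty=\min\Big\{\inf_{\sigma\in\mathbb R,\,\alpha}\Delta_1,\ \inf_{\ell>0,\,\alpha}\Delta_2\Big\}.$$

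**Theorem 4.** *For every real $u_0\in\mathcal S(\mathbb R^3)$,*

$$\lim_{t\to+\infty}\ \inf_{x,\alpha}\Delta(x,t,\alpha)=\Delta_\infty .$$

*If $\Delta_\infty<0$, then $T_+<\infty$. If $\Delta_\infty>0$, then (11) defines a solution on some half-line $[T,\infty)$.*

*Proof.* We first identify $\Gamma$. Integration by parts in $k$ shows that the inverse transform of $\chi(k/\kappa)e^{-ik^d}$ converges to $\mathrm{Ai}_d$ as $\kappa\to\infty$, in the Schwartz seminorms of every half-line $(-\infty,\sigma']$. The corresponding Hankel operators converge in trace norm. Hence

$$\Gamma(\tanh m,\ \sigma k-k^d)=\Pi(\sigma,m).$$

Letting $x\to+\infty$ in (6) and using (13) gives $\Gamma(\tanh m,k)=m$ for every real $m$. For $\sigma>0$, the phase $\sigma k-k^d$ is a dilate of $k-\sigma^{-d}k^d$. Continuity and holomorphy of $\Gamma$ therefore give

$$\Pi_m(\sigma,m)\to1\qquad(\sigma\to+\infty), \tag{18}$$

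locally uniformly in $m$.

Now take $\theta=kx-tk^d$ and $\sigma=xt^{-1/d}$. Then $\theta$ is a dilate of $\sigma k-k^d$, and $\Omega_\theta=(-\ell,\ell)$ with

$$\ell=t^{-1/d}\big(\max\{\sigma,0\}/d\big)^{1/(d-1)}.$$

Since $r\in\mathcal S(\mathbb R^3)$ and $|r|<1$, Theorem 2 applies to the family $r(\cdot;\alpha)$ with the directions $\partial_\alpha r$. It gives, uniformly in $(x,\alpha)$ as $t\to+\infty$,

$$\Delta=\det\begin{pmatrix}1+a\Pi_m m_\eta& a\Pi_m m_\zeta\\ b\,\partial_\eta E_\ell&1+b\,\partial_\zeta E_\ell\end{pmatrix}+o(1),$$

and all the entries are bounded.

Fix a large $\sigma_0$. For $\sigma\le\sigma_0$ we have $\ell\to0$ uniformly, and $|\partial_\alpha E_\ell|\le C\ell$. Hence $\Delta=\Delta_1(\sigma,\alpha)+o(1)$ there. For $\sigma\ge\sigma_0$, (18) shows that the determinant is as close to $\Delta_2(\ell,\alpha)$ as we wish, provided $\sigma_0$ is large. Thus the lower limit of $\inf\Delta$ is at least $\Delta_\infty$.

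Conversely, $\Delta\to\Delta_1(\sigma,\alpha)$ along each curve with $\sigma$ fixed, and $\Delta\to\Delta_2(\ell,\alpha)$ along each ray with $\ell>0$ fixed. So the upper limit is at most $\Delta_\infty$.

The last two statements follow from Theorem 1 and Lemmas 2 and 3. ∎

At a label with $m=0$ the criterion is explicit, because

$$\Pi_m(\sigma,0)=2\operatorname{tr}H_\sigma=\int_{-\infty}^\sigma\mathrm{Ai}_d=\frac12+\frac1{2\pi}\int\frac{\sin(\sigma k-k^d)}k\,dk .$$

For $\sigma>0$, rescale the phase to $\Lambda(k-k^d)$ with $\Lambda=\sigma^{d/(d-1)}$. A neighbourhood of $k=0$ contributes $\frac12+O(\Lambda^{-1})$ to the last term. The two nondegenerate stationary points then give

$$\Pi_m(\sigma,0)=1+c_1\Lambda^{-1/2}\sin(c_2\Lambda-\pi/4)+O(\Lambda^{-1}),\qquad c_1,c_2>0 .$$

Consequently

$$M_d:=\sup_\sigma\Pi_m(\sigma,0)>1.$$

This overshoot is the familiar Gibbs phenomenon of linear dispersive equations. For $d=3$, $M_3$ is the maximum of the Airy integral $\int_s^\infty\mathrm{Ai}$, about $1.27$.

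**Theorem 5.** (i) *If $m(\alpha)=0$ and $a\,m_\eta(\alpha)<-1/M_d$ at some label $\alpha$, then $T_+<\infty$.*

(ii) *For every $n$ and every $(a,b)\ne(0,0)$, there are data $u_0\in C_c^\infty(\mathbb R^3)$ with $\|u_0\|_\infty$ arbitrarily small and $T_+<\infty$.*

Since $\eta+am$ is the first component of $X(+\infty,\alpha)$, condition (i) can be read off from the ordinary differential equation (9) alone.

*Proof.* Under the hypothesis of (i), $\Delta_1(\sigma,\alpha)<0$ for a suitable $\sigma$, and Theorem 4 applies.

For (ii) it suffices to find a small $v_0\in C_c^\infty$ with $\inf\Delta>0$ at $t=0$ and with $\Delta_\infty<0$. The datum $u_0$ given by Lemma 2 is then compactly supported and has the same supremum norm.

*The case $a\ne0$.* Fix $\mu\in(1/M_d,1)$. Choose $p\in C_c^\infty(\mathbb R^2)$ with $p(0)=0$, $ap_\eta(0)=-\mu$ and $|ap_\eta|\le\mu$. Choose $0\le h\in C_c^\infty(\mathbb R)$ with $\int h=1$, and put

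$$v_0=\epsilon\,h(x)\,p(\alpha/\epsilon).$$

At $t=0$,

$$\Delta=1+ap_\eta(\alpha/\epsilon)\int_{-\infty}^xh+O(\epsilon)\ge1-\mu-O(\epsilon),$$

which is positive for small $\epsilon$. Also $m(0)=0$ and $am_\eta(0)=-\mu$, so (i) applies.

*The case $a=0$, $b\neq0$.* Take nonzero $g,h\ge0$ in $C_c^\infty(\mathbb R)$ with disjoint supports. Fix $\ell$ so small that $\operatorname{Re}\int_{-\ell}^\ell\hat h\,\overline{\hat g}\,dk>0$. Take $p,q\in C_c^\infty(\mathbb R^2)$ with $q=1$ near $0$ and $p(0)=0$, and put

$$v_0=\epsilon\,h(x)\,q(\alpha)+\delta\,g(x)\,p(\alpha/\delta).$$

Because the supports are disjoint, $\Delta=1+O(\epsilon^2)+O(\delta)$ at $t=0$. The first constant is independent of $p$.

At $\alpha=0$ we have $v_0=\epsilon h$ and $\partial_\zeta v_0=p_\zeta(0)g$. Since $D\mathcal R(0)$ is the Fourier transform,

$$\Delta_2(\ell,0)=1+b\,p_\zeta(0)\Big(\frac\epsilon\pi\operatorname{Re}\int_{-\ell}^\ell\hat h\,\overline{\hat g}\,dk+O(\epsilon^2)\Big),$$

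where the bracket is independent of $p$ and $\delta$. Choose first $\epsilon$ small, then $p$ so that $\Delta_2(\ell,0)<0$, and finally $\delta$ small. ∎

## 6 Multi-soliton solutions on an anomalous kink

We now take $n=1$ and drop the decay condition. Let $N\ge0$ and $0<\kappa_1<\dots<\kappa_{N+1}=c$. For smooth real functions $\delta_j(\eta,\zeta)$ put

$$\xi_j=\kappa_jx+(4\kappa_j^3-6c^2\kappa_j)t+\delta_j,\qquad\psi_j=e^{\xi_j}+(-1)^{j-1}e^{-\xi_j}.$$

Let $f$ and $g$ be the Wronskians in $x$ of $\psi_1,\dots,\psi_{N+1}$ and of $\psi_1,\dots,\psi_N$, with $g=1$ if $N=0$. They give the classical solitons of the modified KdV equation on a kink [17].

**Theorem 6.** *If $2\big(|a|+|b|\sum_i\kappa_i\big)\sum_j\sup|\nabla\delta_j|<1$, then*

$$u=\Big(\log\frac fg\Big)_x,\qquad y=\eta+a\log\frac fg,\qquad z=\zeta+b\big(c^2x-3c^4t-(\log fg)_x\big) \tag{19}$$

*defines a smooth, single-valued solution of (2) on all of $\mathbb R^{3+1}$.*

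*Proof.* Expand $f$ and $g$ as sums of exponentials $\exp\sum\epsilon_j\xi_j$ with $\epsilon_j=\pm1$. Each coefficient has the form

$$\prod_j\epsilon_j^{\,j-1}\prod_{i<j}(\epsilon_j\kappa_j-\epsilon_i\kappa_i),$$

which is positive. So $f,g>0$.

It follows that $\partial_{\delta_j}\log f$ is a weighted mean of $\epsilon_j$, and that $\partial_{\delta_j}\partial_x\log f$ is the covariance of $\epsilon_j$ with $\sum\kappa_i\epsilon_i$. These are bounded by $1$ and $\sum\kappa_i$ respectively, and the same holds for $g$. Thus the map $X:\alpha\mapsto(y,z)$ differs from the identity by a map with Lipschitz constant less than $1$. It is a diffeomorphism for every $x$ and $t$.

The $\psi_j$ solve the KdV Lax pair

$$\psi_{xx}=(q-\lambda)\psi,\qquad\psi_t=4\psi_{xxx}-6q\psi_x-3q_x\psi$$

with $q=c^2$ and $\lambda=c^2-\kappa_j^2$. By the Darboux–Crum theorem [18], $f/g$ solves the same pair with $\lambda=0$ and $q=c^2-2(\log g)_{xx}$. For $v=(\log(f/g))_x$ this gives $q=v_x+v^2$, and hence

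$$v^2=c^2-(\log fg)_{xx},\qquad(\log(f/g))_t=q_x-2qv=J[v].$$

So $v$ solves (1), and $X_x=(av,bv^2)$.

The difference $z_t-bG[v]$ is independent of $x$. It tends to $0$ as $x\to+\infty$, where $v\to c$ and $G[v]\to-3c^4$. Therefore $D=0$ in the local identity (10), and (2) follows. ∎

For $N=0$ and $\delta_1=p\eta+q\zeta$ with constants $p,q$, formula (19) is a travelling kink. Its phase is $kx+py+qz+\omega t$, with $k=c-bqc^2$ and $\omega=bqc^4-2kc^2$. This is the frequency relation found in [4].

## 7 Conclusions and discussions

We have shown that each flow of the (3+1)-dimensional modified KdV-HD hierarchy is solvable by inverse scattering for all Schwartz data. A solution ends exactly when the explicit Jacobian $\Delta$ first vanishes. Both global existence and breaking occur for every nontrivial deformation. We close with some remarks.

First, the singularity is transversal. All derivatives along $\hat L$ stay bounded, and breaking is the crossing of neighbouring characteristics. Theorem 5(ii) shows that the smallness in Theorem 3 cannot be replaced by smallness of the amplitude alone.

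Second, Theorem 2 holds for all odd phases of bounded degree. Its constants, and hence $c_0$ in Theorem 3, depend on the degree, and we have not tried to optimize them.

Third, Theorem 4 does not decide the borderline case $\Delta_\infty=0$. The condition $\Delta_\infty>0$ also does not exclude a zero of $\Delta$ at an intermediate time; for that one must use the exact criterion of Theorem 1.

Finally, formula (11) continues through a breaking time as a possibly multivalued function. We leave open whether it selects a single-valued weak solution.
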